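# Gorenstein-projective modules and the second Brauer–Thrall conjecture.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $k$ be an algebraically closed field. A finite-dimensional $k$-algebra with infinitely many indecomposable modules has infinitely many indecomposable modules of the same dimension. We show that the corresponding assertion for Gorenstein-projective modules is false. For $k$ of characteristic zero, we construct a finite-dimensional algebra which has infinitely many indecomposable Gorenstein-projective modules, but only finitely many in each dimension. We classify these modules. Their stable category is generated by a 3-spherical object.

**Key words.** Gorenstein-projective module. Brauer–Thrall conjectures. One-point extension. Exterior algebra. Tate cohomology. Spherical object.

## 1. Introduction.

Let $k$ be an algebraically closed field and $A$ a finite-dimensional $k$-algebra. Modules over finite-dimensional algebras will be left modules of finite dimension, and they are counted up to isomorphism.

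The second Brauer–Thrall conjecture, now a theorem (see Bautista [Ba] and Bongartz [Bo]), concerns algebras with infinitely many indecomposable modules. It asserts that, for infinitely many numbers $d$, such an algebra has infinitely many indecomposable modules of dimension $d$.

We ask whether this remains true if only Gorenstein-projective modules are counted. For self-injective algebras the answer is yes, since all their modules are Gorenstein-projective. Christensen, Jorgensen, Rahmati, Striuli and Wiegand [CJRSW] proved theorems of this kind for commutative local rings with radical cube zero which have exact zero divisors. Their work was continued in [CGT]. The analogue of the first Brauer–Thrall conjecture for artin algebras was raised by Chen [C]. As far as we know, the analogue of the second conjecture has remained undecided. We show that it fails, even if one asks for a single number $d$.

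**1.1. Theorem.** *Let $k$ be algebraically closed of characteristic zero. There is a finite-dimensional $k$-algebra $A$ with the following properties.*

(a) *The indecomposable non-projective Gorenstein-projective $A$-modules form a family of pairwise non-isomorphic modules $M(m,n)$, where $m\in\mathbb Z$ and $n\ge 1$.*

(b) *We have $\Omega M(m,n)\simeq M(m+1,n)$ and*
$$\dim M(m,n)\ \ge\ \sum_{j=0}^{n-1}\bigl(2|m+2j|+1\bigr).$$

*In particular, $A$ has infinitely many indecomposable Gorenstein-projective modules, but only finitely many of any given dimension.*

The proof is completed in 8.2. The algebra has 13 simple modules and is not Gorenstein. It shows that countably infinite Gorenstein-projective type occurs over uncountable fields. One may compare this with Vossieck's discrete derived categories [V]. The assumption on the characteristic is essential for our proof, and we make no assertion about other fields.

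**1.2. The use of $\mathfrak{sl}_2$.** We start with the exterior algebra $\Lambda$ in two variables. Its non-projective indecomposable modules come from the 2-Kronecker quiver. They are the modules $\Omega^qk$, whose dimensions tend to infinity, and the regular modules, which occur in one-parameter families.

An action of $\mathfrak{sl}_2$ excludes the regular modules. We encode such an action in a finite-dimensional algebra $R$ by taking four consecutive degrees of a homogenized enveloping algebra. This follows Beilinson's description of projective space [Be]; for homogenized $\mathfrak{sl}_2$, see [LS]. Our use of the cohomology of $\Lambda$-modules as modules over a polynomial ring goes back to [BGG].

**1.3. One-point extensions.** The algebra $R$ still has far too many Gorenstein-projective modules. We remove the unwanted ones by adding one projective module. Gorenstein-projective modules over triangular matrix algebras have been studied in [XZ].

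The new projective module imposes a condition on all syzygies and cosyzygies of a module at once. This effect is familiar from the examples of Jorgensen and Şega [JS] and of Ringel and Zhang [RZ]. Here, it turns the absence of one eigenvalue into a congruence for all integral eigenvalues.

**1.4. Outline.** Section 2 deals with one-point extensions. The algebra $R$ is introduced in section 3, and the action of $\mathfrak{sl}_2$ on Tate cohomology in section 4. In section 5 we define the admissible modules and the algebra $A$. Sections 6 and 7 show that the admissible modules are built from a single one. Theorem 1.1 is proved in section 8, and section 9 contains some remarks.

**1.5. Definitions and known results.** Let $\Gamma$ be a finite-dimensional algebra. An exact complex $P^\bullet$ of projective modules is *totally acyclic* if $\operatorname{Hom}(P^\bullet,\Gamma)$ is exact. A module is *Gorenstein-projective* if it is the kernel of $P^0\to P^1$ for such a complex, which is then called a *complete resolution* of the module. If the module has no non-zero projective summand, the complete resolution can be chosen with all differentials in the radical.

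The stable category $\underline{\operatorname{Gp}}\,\Gamma$ of Gorenstein-projective modules is an algebraic triangulated category with split idempotents. Its suspension is $[1]=\Omega^{-1}$.

The *singularity category* of $\Gamma$ is $D^b(\operatorname{mod}\Gamma)/K^b(\operatorname{proj}\Gamma)$. The canonical functor from $\underline{\operatorname{Gp}}\,\Gamma$ to this category is exact and fully faithful, see [Bu], [BJO]. For $\Gamma$ self-injective it is an equivalence. In this case we write
$$\widehat{\operatorname{Ext}}{}^q(X,X')=\underline{\operatorname{Hom}}(X,X'[q])\qquad(q\in\mathbb Z).$$

We put $D=\operatorname{Hom}_k(-,k)$ and $\nu N=D\operatorname{Hom}(N,\Gamma)$.

## 2. One-point extensions.

**2.1. Proposition.** *Let $N$ be a Gorenstein-projective $\Gamma$-module and let*
$$A=\begin{bmatrix}\Gamma&\nu N\\ 0&k\end{bmatrix}.$$
*The indecomposable non-projective Gorenstein-projective $A$-modules are precisely the indecomposable non-projective Gorenstein-projective $\Gamma$-modules $M$ with*
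$$\underline{\operatorname{Hom}}_\Gamma(N,M[q])=0\quad\text{for all }q\in\mathbb Z.$$
*For these modules, syzygies and stable homomorphisms over $A$ and over $\Gamma$ coincide.*

Proof. Let $\omega$ be the new vertex. The $\Gamma$-modules are the $A$-modules which vanish at $\omega$. We have ${}_AA=\Gamma\oplus P_\omega$, where $\operatorname{rad}P_\omega=\nu N$. For a projective $\Gamma$-module $P$, there are natural isomorphisms
$$\operatorname{Hom}_A(P,P_\omega)=\operatorname{Hom}_\Gamma(P,\nu N)\simeq D\operatorname{Hom}_\Gamma(N,P).$$
Thus a complex $P^\bullet$ of projective $\Gamma$-modules is totally acyclic over $A$ iff it is totally acyclic over $\Gamma$ and $\operatorname{Hom}_\Gamma(N,P^\bullet)$ is exact. If $P^\bullet$ is a complete resolution of $M$, the $q$-th cohomology of the latter complex is $\underline{\operatorname{Hom}}_\Gamma(N,M[q])$.

Now take an exact complex of projective $A$-modules with differentials in the radical. The radical of ${}_AA$ vanishes at $\omega$. Evaluation at $\omega$ therefore gives an exact complex with zero differentials, so $P_\omega$ does not occur. This proves the first assertion.

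The projective cover of a $\Gamma$-module is the same over $A$ and over $\Gamma$. Finally, for $M$ as above, any map $M\to P_\omega$ extends to $P^0$. Hence it factors through a projective $\Gamma$-module. $\square$

## 3. The algebra $R$.

From now on, $k$ has characteristic zero.

**3.1. The definition of $R$.** Let $\mathfrak g=\mathfrak{sl}_2$ and let $V$ be its 2-dimensional simple module. Fix $h\in\mathfrak g$ and a basis $x,y$ of $V$ with $h\cdot x=x$ and $h\cdot y=-y$. Eigenvalues of $h$ will be called *weights*.

Let $\Lambda$ be the exterior algebra of $V$; the Lie algebra $\mathfrak g$ acts on it by derivations. Let $U$ be the enveloping algebra of $\mathfrak g$, with its usual filtration $k=U_0\subset U_1\subset\cdots$. Let $B=\Lambda\rtimes U$ be the smash product, so that
$$a\lambda-\lambda a=a\cdot\lambda\qquad(a\in\mathfrak g,\ \lambda\in\Lambda).$$
Put $B_r=\Lambda U_r=U_r\Lambda$ for $r\ge0$, and $B_r=U_r=0$ for $r<0$. Each $B_r$ is free of finite rank over $\Lambda$, on either side.

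Let $R$ be the algebra of all matrices $(b_{rp})_{0\le r,p\le 3}$ with $b_{rp}\in B_{r-p}$. It is finite-dimensional. Denote its diagonal idempotents by $e_0,\dots,e_3$.

An $R$-module $M$ gives four $\Lambda$-modules $M_p=e_pM$. For $p\le 2$, the elements of $e_{p+1}Re_p=B_1$ give maps $M_p\to M_{p+1}$. We write $z$ for the element $1\in B_1$. For $a,b\in\mathfrak g$ and $\lambda\in\Lambda$, these maps satisfy
$$z\lambda=\lambda z,\qquad a\lambda-\lambda a=z(a\cdot\lambda),$$
$$za=az,\qquad ab-ba=z[a,b].\tag{1}$$

**3.2. The grading.** We grade $\Lambda$, $B$ and $R$ by $\mathbb Z/3$, with $V$ in degree $1$ and $U$ in degree $0$. Unless stated otherwise, *modules over $\Lambda$ and $R$ are graded, and homomorphisms preserve the degree.* We write $X(i)$ for the module obtained from $X$ by raising all degrees by $i$. The simple $\Lambda$-modules are $k=k(0)$, $k(1)$ and $k(2)$.

The graded $R$-modules are the modules over a finite-dimensional algebra $\Gamma$, namely the skew group algebra of $R$ with respect to the cyclic group of order 3 which defines the grading. The algebra $\Gamma$ has 12 simple modules. Let $\mathcal S$ be its singularity category.

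**3.3. Induced modules.** For a $\Lambda$-module $X$ and $0\le p\le3$, put
$$F_pX=Re_p\otimes_\Lambda X.$$
The functor $F_p$ is exact and is left adjoint to $M\mapsto M_p$.

**Lemma.**

(a) *The modules $F_pX$ are Gorenstein-projective.*

(b) *There are natural isomorphisms $\operatorname{Hom}_{\mathcal S}(F_pX,M[q])\simeq\widehat{\operatorname{Ext}}{}^q_\Lambda(X,M_p)$.*

(c) *The modules $F_pk(i)$ generate $\mathcal S$ as a triangulated category. Hence $\underline{\operatorname{Gp}}\,\Gamma\to\mathcal S$ is an equivalence.*

Proof. Both $F_p$ and $M\mapsto M_p$ are exact and preserve projective modules.

(a) Let $Q^\bullet$ be a complete resolution of $X$ over the self-injective algebra $\Lambda$. Then $F_pQ^\bullet$ is an exact complex of projective modules. For $P$ projective, the complex $\operatorname{Hom}_R(F_pQ^\bullet,P)=\operatorname{Hom}_\Lambda(Q^\bullet,P_p)$ is exact, since $P_p$ is injective.

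(b) The two functors give an adjoint pair between the bounded derived categories. They preserve perfect complexes. Thus the functors, the unit and the counit pass to the singularity categories.

(c) The ideal of $R$ generated by the diagonal copies of $V$ is nilpotent. The factor algebra is the triangular matrix algebra $(U_{r-p})_{r,p}$. It has $k$ on the diagonal, hence finite global dimension. Its indecomposable projective modules are the $F_pk(i)$. So every simple $R$-module has a finite resolution by direct sums of these modules, which proves the first assertion. The second follows from (a). $\square$

In particular, every object of $\mathcal S$ is represented by a module.

## 4. Constant modules.

**4.1. The maps $\rho_z$ and $\rho_a$.** For a $\Lambda$-module $X$ and $p\le2$, define
$$\rho_z:F_{p+1}X\to F_pX,\qquad e_{p+1}\otimes u\mapsto z\otimes u.$$

Let $\mathfrak a$ be either $\mathfrak g$ or $kh$. An *$\mathfrak a$-action* on $X$ is an $\mathfrak a$-module structure which preserves the grading and satisfies $a(\lambda u)=(a\cdot\lambda)u+\lambda(au)$. The modules $k(i)$ are given the zero action. If $X$ has an $\mathfrak a$-action and $a\in\mathfrak a$, define
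$$\rho_a:F_{p+1}X\to F_pX,\qquad e_{p+1}\otimes u\mapsto a\otimes u-z\otimes au.$$
This is well defined, since in $B_1\otimes_\Lambda X$ we have
$$a\otimes\lambda u-z\otimes a(\lambda u)=\lambda(a\otimes u-z\otimes au).$$

For an $R$-module $M$, composition with these maps gives operators
$$z,a:\operatorname{Hom}_\Lambda(X,M_p)\to\operatorname{Hom}_\Lambda(X,M_{p+1}),$$
$$(z\varphi)(u)=z\varphi(u),\qquad(a\varphi)(u)=a\varphi(u)-z\varphi(au).$$
They satisfy the relations (1). This is clear for $za=az$. For the second relation, take the equation
$$(a(b\varphi))(u)=ab\,\varphi(u)-za\,\varphi(bu)-zb\,\varphi(au)+z^2\varphi(bau),$$
interchange $a$ and $b$, and subtract.

Since $M$ is arbitrary, the corresponding relations hold between the maps $\rho_z,\rho_a$ themselves. Consequently, we get operators $z,a$ satisfying (1) on the finite-dimensional spaces
$$E^q_p(X,M)=\operatorname{Hom}_{\mathcal S}(F_pX,M[q]).$$
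Under the isomorphism 3.3(b), the operator $z$ is induced by $z:M_p\to M_{p+1}$.

**4.2.** We call $M$ *constant* provided
$$z:E_p^q(k(i),M)\to E^q_{p+1}(k(i),M)$$
is bijective for all $i,q$ and all $p\le2$. By induction on the length of $X$, the same then holds for any $X$ in place of $k(i)$. We identify the four spaces $E_p^q(X,M)$ by means of $z$, and write $E^q(X,M)$.

**Lemma.** *Let $M$ be constant and let $X$ have an $\mathfrak a$-action. The operators $z^{-1}a$ make $E^q(X,M)$ an $\mathfrak a$-module. Short exact sequences of $\Lambda$-modules with $\mathfrak a$-action, and triangles of constant modules, induce long exact sequences of $\mathfrak a$-modules.*

Proof. The relation $za=az$ shows that $z^{-1}a$ does not depend on $p$. The relation $ab-ba=z[a,b]$ then says that we have a representation of $\mathfrak a$.

The functors $F_p$ are exact, and $\rho_z,\rho_a$ are natural with respect to maps which commute with $\mathfrak a$. For a short exact sequence of such maps, they therefore give morphisms between the induced triangles in $\mathcal S$. Hence $z$ and $a$ commute with all maps in the long exact sequence.

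For the second variable, note that composition on the left commutes with composition on the right. $\square$

## 5. Admissible modules.

**5.1. The module $L$.** Let $L=\Lambda/\Lambda x$. It has a $kh$-action, and its basis vectors $1,y$ have weights $0,-1$.

If $X$ has a $kh$-action, we write $X\langle n\rangle$ for the same module with $h$ replaced by $h+n$. On $E^q(X,M)$, this replaces $h$ by $h-n$. There are exact sequences compatible with $h$:
$$0\to L(i)\langle1\rangle\to\Lambda(i-1)\to L(i-1)\to0,\tag{2}$$
$$0\to k(i+1)\langle-1\rangle\to L(i)\to k(i)\to0.\tag{3}$$
The left-hand maps send $1$ to $x$ and to $y$, respectively.

**Lemma.** *Let $M$ be constant and $j\in\mathbb Z$. Then $\mu$ is a weight of $E^q(L(i),M)$ iff $\mu-j$ is a weight of $E^{q+j}(L(i-j),M)$.*

Proof. The middle term of (2) is projective. The connecting map is therefore an isomorphism of $kh$-modules
$$E^q(L(i)\langle1\rangle,M)\to E^{q+1}(L(i-1),M).$$
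This is the case $j=1$. The other cases follow by iteration. $\square$

**5.2. The algebra $A$.** We call $M$ *admissible* provided $M$ is constant and $0$ is not a weight of $E^q(L(i),M)$ for any $q\in\mathbb Z$ and $i\in\{1,2\}$.

Consider the eleven maps
$$\rho_z:F_{p+1}k(i)\to F_pk(i)\qquad(0\le p\le2,\ i\in\mathbb Z/3),$$
$$\rho_h:F_1L(i)\to F_0L(i)\qquad(i=1,2).$$
Let $N$ be a Gorenstein-projective $\Gamma$-module which is isomorphic in $\mathcal S$ to the direct sum of their cones. By construction, *$M$ is admissible iff $\operatorname{Hom}_{\mathcal S}(N,M[q])=0$ for all $q$.* Hence the admissible modules form a thick subcategory $\mathcal D$ of $\mathcal S$.

We define
$$A=\begin{bmatrix}\Gamma&\nu N\\0&k\end{bmatrix}.$$
By 2.1 and 3.3(c), the category $\underline{\operatorname{Gp}}\,A$ is equivalent to $\mathcal D$. It remains to determine $\mathcal D$.

**5.3. Lemma.** *Let $M$ be admissible. Any integral weight $\mu$ of $E^q(L(i),M)$ satisfies $\mu\equiv i\pmod 3$.*

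Proof. By 5.1 with $j=\mu$, the number $0$ is a weight of $E^{q+\mu}(L(i-\mu),M)$. Thus $i-\mu\equiv0$. $\square$

**5.4. The module $Y$.** Let $Y$ be the $R$-module with $Y_p=k$ for all $p$, where $z$ acts as the identity and $\mathfrak g$ and $V$ act as zero.

**Lemma.** *The module $Y$ is admissible.*

Proof. The maps $z:Y_p\to Y_{p+1}$ are isomorphisms, so $Y$ is constant.

The space $E^0(L(i),Y)=\underline{\operatorname{Hom}}_\Lambda(L(i),k)$ vanishes for $i\not\equiv0$. For $i\equiv0$ it is spanned by the projection $L\to k$, which is annihilated by $h$.

Let $\mu$ be a weight of $E^q(L(i),Y)$. By 5.1, $\mu+q$ is a weight of $E^0(L(i+q),Y)$. Therefore $\mu+q=0$ and $i+q\equiv0$. In particular, $\mu=0$ forces $i\equiv0$. $\square$

## 6. The Tate cohomology of an admissible module.

In this section, $M$ is admissible. We write
$$E^{q,i}=E^q(k(i),M),\qquad E=\bigoplus_{q,i}E^{q,i}.$$
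Each $E^{q,i}$ is a finite-dimensional $\mathfrak g$-module. Thus it is semisimple and has integral weights. By 3.3(b), $E$ is the Tate cohomology $\widehat{\operatorname{Ext}}{}^*_\Lambda(k,M_0)$ formed with ungraded $\Lambda$-modules.

**6.1. The polynomial ring.** Let $\xi,\eta$ be the basis of $V^*$ dual to $x,y$. The Ext-algebra of $k$ as an ungraded $\Lambda$-module is the polynomial ring $S=k[\xi,\eta]$, and $E$ is an $S$-module. The homogeneous component $S_r$ is the simple $\mathfrak g$-module of dimension $r+1$.

Up to sign, the multiplication $V^*\otimes E^{q,i+1}\to E^{q+1,i}$ is the connecting map for the shift by $i$ of
$$0\to V\to\Lambda/\operatorname{soc}\Lambda\to k\to0.$$
This sequence is compatible with $\mathfrak g$. By 4.2, the multiplication is $\mathfrak g$-linear. Since $V^*$ generates $S$, we obtain
$$a(su)=(a\cdot s)u+s(au)\qquad(a\in\mathfrak g,\ s\in S,\ u\in E).\tag{4}$$

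**6.2. Lemma.** *The weights of $(E/\eta E)^{q,i}$ are congruent to $i$ modulo $3$. The weights of $\{u\in E^{q,i}\mid\eta u=0\}$ are congruent to $i+1$ modulo $3$.*

Proof. The sequence (3) is the pushout of the sequence in 6.1 along $\eta$. Thus its connecting map is multiplication by $\pm\eta$.

The long exact sequence embeds $(E/\eta E)^{q,i}$ into $E^q(L(i),M)$. The first assertion follows from 5.3.

The kernel of $\eta$ on $E^{q,i}$, with all weights raised by $1$, is a factor module of $E^q(L(i-1),M)$. Hence a weight $\mu$ of this kernel satisfies $\mu+1\equiv i-1$, that is, $\mu\equiv i+1$. $\square$

We will combine this with the following observation. *A finite-dimensional $\mathfrak g$-module whose weights are all congruent modulo $3$ is trivial.* Indeed, a non-trivial simple module has two weights which differ by $2$.

**6.3. Ungraded $\Lambda$-modules.** The non-projective indecomposable ungraded $\Lambda$-modules are modules over $\Lambda/\operatorname{soc}\Lambda$, so they are given by Kronecker's classification of matrix pencils. They are the modules $\Omega^qk=k[-q]$, of dimension $2|q|+1$, and the regular modules. The functors $\Omega^{\pm1}$ send a regular module to a regular module of the same dimension.

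An element of an $S$-module will be called a *torsion element* if it is annihilated by some non-zero polynomial. We need three facts.

(a) *For any ungraded module $X$, the $S$-module $\bigoplus_{q>0}\widehat{\operatorname{Ext}}{}^q(k,X)$ is finitely generated.*

By induction on the length of $X$, the ordinary cohomology $\operatorname{Ext}^*(k,X)$ is a noetherian $S$-module.

(b) *If $X\neq0$ is regular, then $\widehat{\operatorname{Ext}}{}^*(k,X)$ is a torsion module which is non-zero in every degree.*

The component in degree $q$ is the socle of $X[q]$. It is non-zero, and its dimension is bounded independently of $q$. So no homogeneous element generates a free $S$-module.

(c) *The torsion submodule of $\widehat{\operatorname{Ext}}{}^*(k,k)$ is its part of negative degree, and the factor module is $S$.*

The part of non-negative degree is $S$. The product of an element of degree $1$ and an element of degree $-1$ is zero, since $k$ is not a direct summand of $k[1]$. Thus the negative part is a submodule, and each of its elements is annihilated by a power of $\xi$.

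**6.4.** We put
$$I^q(M)=(E^{q,0})^{\mathfrak g},\qquad I(M)=\bigoplus_qI^q(M).$$
Taking invariants is exact on finite-dimensional $\mathfrak g$-modules. Hence a triangle in $\mathcal D$ gives a long exact sequence of the spaces $I^q$.

**Proposition.** *As an ungraded $\Lambda$-module, $M_0$ is the direct sum of a free module and*
$$\bigoplus_{q\in\mathbb Z}(\Omega^qk)^{\dim I^q(M)}.$$
*In particular, $I(M)$ is finite-dimensional. If $I(M)=0$, then $M=0$ in $\mathcal S$.*

Proof. Let $T$ be the torsion submodule of $E$. It is homogeneous for the gradings by $q$ and $i$. It is also stable under $\mathfrak g$, because $su=0$ implies $s^2(au)=0$, by (4).

*First step: $M_0$ has no regular direct summand.* By 6.3(a), the torsion module $\bigoplus_{q>0}T^q$ is finitely generated. Its annihilator is therefore a non-zero homogeneous ideal of $S$. By (4), this ideal is stable under $\mathfrak g$. Since the $S_r$ are simple, it contains some $S_r$. Thus $T^q=0$ for large $q$, and the claim follows from 6.3(b).

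*Second step: the module $E/T$.* By the first step and 6.3(c), $E/T$ is a free $S$-module of finite rank. It has one generator in degree $q$ for each direct summand $\Omega^qk$ of $M_0$. Let
$$W=E/(T+\xi E+\eta E).$$
Then $\dim W^q$ is the multiplicity of $\Omega^qk$ in $M_0$.

Now $W$ is a $\mathfrak g$-module and a factor module of $E/\eta E$. By 6.2, all weights of $W^{q,i}$ are congruent to $i$. Hence $\mathfrak g$ acts trivially on $W$, and $W^{q,i}=0$ unless $i\equiv0$.

Lift $W$ to a graded $\mathfrak g$-submodule of $E/T$. Multiplication gives a $\mathfrak g$-linear isomorphism $S\otimes W\to E/T$. Since $S^{\mathfrak g}=k$, we get $(E/T)^{\mathfrak g}\simeq W$.

*Third step: $(T^{q,0})^{\mathfrak g}=0$.* Assume that $u\ne0$ belongs to this space. Its annihilator is a non-zero, proper, homogeneous, $\mathfrak g$-stable ideal. Thus it equals $\bigoplus_{j>r}S_j$ for some $r\ge0$.

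The $\mathfrak g$-module $S_ru\simeq S_r$ lies in $E^{q+r,-r}$ and is annihilated by $\eta$. By 6.2, all its weights are congruent to $1-r$. It follows that $r=0$. But then the weight $0$ is congruent to $1$, a contradiction.

The second and third steps give $I^q(M)\simeq W^q$. This proves the decomposition of $M_0$.

If $I(M)=0$, then $M_0$ is free and $E=0$. As $M$ is constant, we get $\operatorname{Hom}_{\mathcal S}(F_pk(i),M[q])=0$ for all $p,i,q$. By 3.3(c), $M=0$ in $\mathcal S$. $\square$

**6.5. Corollary.** *We have $I^q(Y)=0$ for $q\neq0$. The space $I^0(Y)$ is one-dimensional and is spanned by the canonical map $\varepsilon:F_0k\to Y$.*

Proof. We have $Y_0=k$, so 6.4 gives the dimensions. Under 3.3(b), the map $\varepsilon$ corresponds to the identity of $k$. Thus it spans $E^0(k,Y)$. $\square$

## 7. The module $Y$ generates $\mathcal D$.

**7.1. Lemma.** *For $M$ admissible, there is a long exact sequence*
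$$\cdots\to I^{q-3}(M)\to\operatorname{Hom}_{\mathcal S}(Y,M[q])\xrightarrow{\ \varepsilon^*\ }I^q(M)\to I^{q-2}(M)\to\operatorname{Hom}_{\mathcal S}(Y,M[q+1])\to\cdots.$$

Proof. Consider the Chevalley–Eilenberg resolution $U\otimes\bigwedge^\bullet\mathfrak g\to k$, see [W, 7.7]. For $r\ge0$, the spaces $U_{r-p}\otimes\bigwedge^p\mathfrak g$ form a subcomplex. This subcomplex is again a resolution of $k$. Namely, for $r=0$ it is $k$, and the successive factor complexes are the homogeneous parts of positive degree of the Koszul complex, which are exact.

We have $(F_pk)_r=U_{r-p}$, with $V$ acting as zero. The subcomplexes for $0\le r\le3$ therefore form an exact sequence of $R$-modules
$$0\to F_3k\otimes\textstyle\bigwedge^3\mathfrak g\to F_2k\otimes\bigwedge^2\mathfrak g\to F_1k\otimes\mathfrak g\to F_0k\xrightarrow{\ \varepsilon\ }Y\to0.$$
Its differentials are given by the Chevalley–Eilenberg formula, with $\rho_a$ in the terms which multiply by $a$, and $\rho_z$ in the terms containing a bracket.

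Applying $\operatorname{Hom}_{\mathcal S}(-,M[q])$ to this finite resolution gives a spectral sequence which converges to $\operatorname{Hom}_{\mathcal S}(Y,M[p+q])$. Its first page consists of the spaces
$$\operatorname{Hom}_k\bigl(\textstyle\bigwedge^p\mathfrak g,\ E_p^q(k,M)\bigr)\qquad(0\le p\le3).$$
After the identifications of 4.2, the first differential is that of Lie algebra cohomology. So the second page consists of the spaces $H^p(\mathfrak g,E^q(k,M))$.

For a finite-dimensional $\mathfrak{sl}_2$-module, $H^1$ and $H^2$ vanish, and both $H^0$ and $H^3$ are isomorphic to the space of invariants, see [W, 7.7 and 7.8]. Thus only the columns $p=0$ and $p=3$ remain. The only possible further differential is $I^q(M)\to I^{q-2}(M)$. This gives the exact sequence, and the edge map is composition with $\varepsilon$. $\square$

**7.2. Proposition.**

(a) *The space $\operatorname{Hom}_{\mathcal S}(Y,Y[q])$ is one-dimensional for $q=0,3$, and zero otherwise.*

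(b) *The smallest triangulated subcategory of $\mathcal S$ which contains $Y$ is $\mathcal D$.*

Proof. Part (a) follows from 7.1 and 6.5.

(b) We know from 5.4 that $Y$ belongs to $\mathcal D$. Let $M$ be admissible. We use induction on $\dim I(M)$, which is finite by 6.4. If this number is zero, then $M=0$ in $\mathcal S$.

Otherwise, choose $q$ minimal with $I^q(M)\ne0$. Then $I^{q-2}(M)=0$. By 7.1, there is a map $f:Y\to M[q]$ with $f\varepsilon\neq0$. By 6.5, the map $I(f)$ is injective.

The cone $M'$ of $f$ is admissible, and the long exact sequence shows that
$$\dim I(M')=\dim I(M)-1.$$
By induction, $M'$ lies in the triangulated subcategory generated by $Y$. Hence so does $M$. $\square$

## 8. Proof of Theorem 1.1.

**8.1. Spherical objects.** We use the following result of Keller, Yang and Zhou [KYZ]; see also Jørgensen [J].

*Let $\mathcal T$ be a $k$-linear algebraic triangulated category with split idempotents, generated as a thick subcategory by an object $Y$. Assume that the graded endomorphism algebra of $Y$ is $k[s]/(s^2)$, with $s$ of degree $3$. Then $\mathcal T$ is triangle equivalent to the derived category of dg modules with finite-dimensional total cohomology over $k[t]$. Here $t$ has degree $-2$, the differential is zero, and $Y$ corresponds to $k[t]/(t)$. The indecomposable objects are the shifts of the modules $k[t]/(t^n)$ with $n\ge1$, and these are pairwise non-isomorphic.*

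**8.2. Proof of Theorem 1.1.** Let $A$ be the algebra defined in 5.2. By 3.3(c), $\mathcal D$ is equivalent to a thick subcategory of $\underline{\operatorname{Gp}}\,\Gamma$. Thus it is algebraic and has split idempotents. By 7.2, we may apply 8.1 to $\mathcal D$.

The module $k[t]/(t^n)$ is filtered by the powers of $t$. Consequently, the indecomposable objects of $\mathcal D$ can be labelled by the pairs $(m,n)$ with $m\in\mathbb Z$ and $n\geq 1$, so that the object with label $(m,n)$ is an iterated extension of
$$Y[-m],\ Y[-m-2],\ \dots,\ Y[-m-2(n-1)].$$
The functor $[-1]$ changes the label $(m,n)$ to $(m+1,n)$.

Let $M(m,n)$ be the indecomposable non-projective Gorenstein-projective $\Gamma$-module which represents this object. By 2.1, these modules are precisely the indecomposable non-projective Gorenstein-projective $A$-modules. Also, $\Omega M(m,n)\simeq M(m+1,n)$.

By 6.5, the space $I(Y[-q])$ is one-dimensional and lies in degree $q$. The numbers $m,m+2,\dots,m+2(n-1)$ have the same parity. Hence all connecting maps for $I$ vanish in the iterated extension above. It follows that $I^q(M(m,n))$ is one-dimensional for these $n$ values of $q$.

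By 6.4, the ungraded $\Lambda$-module $M(m,n)_0$ has the direct summand
$$\bigoplus_{j=0}^{n-1}\Omega^{m+2j}k.$$
This gives the inequality in (b).

In particular, $\dim M(m,n)\le d$ implies $n\le d$ and $|m|\le d$. Only finitely many pairs $(m,n)$ satisfy these conditions, and $A$ has only finitely many indecomposable projective modules. $\square$

## 9. Remarks.

**9.1. Auslander–Reiten triangles.** By [J] and [KYZ], the category in 8.1 has Auslander–Reiten triangles, and its Auslander–Reiten quiver consists of two components of the form $\mathbb ZA_\infty$. Thus the second Brauer–Thrall assertion fails even if one assumes that $\underline{\operatorname{Gp}}\,A$ has Auslander–Reiten triangles.

**9.2. Self-extensions.** The module $G=M(0,1)$ represents $Y$. By 2.1 and 7.2(a),
$$\operatorname{Ext}^q_A(G,G\oplus A)=0\qquad\text{for all }q\ge1\text{ with }q\ne3.$$
The remaining group $\operatorname{Ext}_A^3(G,G)=k$ comes from $H^3(\mathfrak{sl}_2,k)$.

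**9.3.** *The algebra $A$ is not Gorenstein.*

Proof. The $\Gamma$-module $F_3k$ is Gorenstein-projective. It is not constant, since $(F_3k)_2=0$ and $(F_3k)_3=k$. Hence none of its syzygies is admissible. By 2.1, none of them is Gorenstein-projective over $A$. Over a Gorenstein algebra, however, all sufficiently high syzygies are Gorenstein-projective. $\square$
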